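\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nats}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\ave}{\mathrm{ave}}
\DeclareMathOperator{\osc}{osc}

\title{Mixing Times and Hitting Times for General Markov Processes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite reversible Markov chain, Peres and Sousi and, independently, Oliveira proved that the lazy mixing time $t_L$ is comparable to the largest expected time $t_H(\alpha)$ to hit a set of stationary measure at least $\alpha<\frac12$. Anderson, Duanmu and Smith used nonstandard analysis to carry this over to strong Feller chains on $\sigma$-compact metric spaces. We give a one-page proof of their theorem, using only optional stopping and the spectral theorem. It shows that $\alpha\,t_H(\alpha)\le t_L\le 300\,t_H(\alpha)$ for all $0<\alpha\le\frac12$ and every reversible kernel on any measurable space. Since no continuity is assumed, the bounds apply directly to Metropolis--Hastings chains and random-scan Gibbs samplers.
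\end{abstract}

\section{Introduction}

A Markov chain cannot be close to equilibrium before it has had a fair chance to visit any given large set. For reversible chains the converse also holds: up to constant factors, the \emph{mixing time} of the lazy chain is the worst expected \emph{hitting time} of a large set. This was proved for finite state spaces in \cite{PS,Oli}. The main theorem of Anderson, Duanmu and Smith \cite{ADS} extends it to strong Feller chains on $\sigma$-compact metric spaces. Their proof represents a chain on a compact space by a hyperfinite chain, transfers the finite theorem to it, and then reaches $\sigma$-compact spaces through trace chains.

In this paper we prove the theorem of \cite{ADS} from first principles, without assuming the finite case. The argument takes place on the original state space and never refers to a topology, so the strong Feller and $\sigma$-compactness hypotheses can be dropped (see Theorem \ref{ThmMain}).

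\subsection{Medians and Time Averages}

Let $P$ be the kernel, $Q$ its lazy version and $\pi$ its stationary measure. The proof rests on one observation: if $|u-Pu|$ is uniformly small, then $u$ is nearly constant. Indeed, the sets where $u$ is at most and at least its median both have measure at least $\frac12$, and the chain reaches either one before $u$ can drift very far.

We would like to apply this to $Q^t\ind_A$, but that function may change too quickly at some states. We therefore replace it by a larger function. Take the maximum $F$ of $Q^r\ind_A$ over a window of times $r$ ending at $t$, and let $u$ be the average of $F,QF,\dots,Q^{s-1}F$, where $s$ is the length of the window. Then $u\ge Q^t\ind_A$ everywhere, and $|u-Pu|$ is small because $u$ is a time average. So $Q^t\ind_A$ is nowhere much larger than $\pi(u)=\pi(F)$. Finally, $\pi(F)$ is close to $\pi(A)$ when $s$ is small compared to $t$. Reversibility is needed only for this last point.

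\subsection{Related Literature}

\subsubsection{Earlier Proofs of the Equivalence}

Aldous \cite{Ald} compared the mixing time of a finite reversible chain with $\max_{x,A}\pi(A)\E_x[\tau_A]$, and Aldous, Lov\'asz and Winkler \cite{ALW} proved related equivalences for Ces\`aro averages on general state spaces. The restriction to large sets is due to Peres and Sousi \cite{PS} and Oliveira \cite{Oli}. Their proofs construct stopping times at which the chain is stationary, and then pass to a deterministic time by an argument from \cite{Ald}. Griffiths, Kang, Oliveira and Patel \cite{GKOP} added the endpoint $\alpha=\frac12$ for finite chains. The nonstandard approach of \cite{ADS} was extended to Gibbs samplers and Metropolis--Hastings chains in \cite{ADSGibbs}.

The shortest earlier route that we know, for finite chains, comes from the work of Basu, Hermon and Peres \cite{BHP}; see also \cite{HerTech}. One first bounds the relaxation time by $t_H(\frac12)$. One then combines exponential decay in $L^2$ with Starr's maximal inequality to produce a large set of good starting points, and runs the chain until it enters that set. This route gives much finer information than ours, enough to characterize cutoff. For the equivalence itself, the proof below needs no spectral gap estimate, no maximal inequality and no stationary stopping time. It also uses no eigenfunctions, which need not exist on a general space.

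\subsubsection{Sources of the Ingredients}

The closest precedent for our treatment of the time window is due to Hermon and Peres \cite{HP}. They compare nearby times by summing the differences $|Q^{r+1}\ind_A-Q^r\ind_A|$, which they control with a maximal inequality of Stein \cite{Stein}. We use the same sum, but the triangle inequality is enough to control it. The idea of comparing powers of a self-adjoint operator with their averages through these differences goes back to \cite{Stein}.

Stopping the chain on a level set of measure at least $\frac12$ has been used with eigenfunctions to bound relaxation times; see Hermon \cite{HerRel}. Lemma \ref{LemMedian} applies this idea to an arbitrary bounded function. The near-invariance of time averages is familiar from the mean ergodic theorem, and \cite{EL} is a recent use of it for relaxation times in $L^2$. The lower bound on $t_L$ is well known, and we derive it from the standard series solution of Poisson's equation. What we believe to be new is the way Section \ref{SecProof} joins these pieces, by applying Lemma \ref{LemMedian} to an averaged majorant.

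\subsection{Overview of the Paper}

Section \ref{SecPrelim} contains the definitions, the main theorem and the two textbook facts that we use. Section \ref{SecProof} proves the upper bound on the mixing time. Section \ref{SecApps} discusses sampling algorithms and a variant for non-lazy chains. The easy lower bound is proved in Appendix \ref{AppLower}.

\section{Preliminaries and Main Results}\label{SecPrelim}

Let $P$ be a transition kernel on a measurable space $(X,\cF)$ with stationary probability measure $\pi$. All sets and functions below are measurable, and $\Nats=\{0,1,2,\dots\}$. We write $Pf(x)=\int f(y)P(x,\dee y)$ and $\pi(f)=\int f\,\dee\pi$. The kernel is \emph{reversible} if
\[
\int_A P(x,B)\,\pi(\dee x)=\int_B P(x,A)\,\pi(\dee x)\qquad\text{for all }A,B\in\cF .
\]
The \emph{lazy kernel} is $Q=\frac12(I+P)$, so that $I-P=2(I-Q)$. The next two definitions agree with those of \cite[Section 2]{ADS}, and we set $\min\emptyset=\infty$.

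\begin{defn}
The \emph{lazy mixing time} is $t_L=\min\{t\in\Nats: d_L(t)\le\frac14\}$, where
\[
d_L(t)=\sup_{x\in X}\,\sup_{A\in\cF}\,|Q^t(x,A)-\pi(A)| .
\]
\end{defn}

\begin{defn}
Let $\{X_t\}_{t\in\Nats}$ be the chain with kernel $P$, let $\E_x$ denote expectation when $X_0=x$, and let $\tau_A=\min\{t\in\Nats:X_t\in A\}$. For $0<\alpha<1$, the \emph{maximum hitting time} is
\[
t_H(\alpha)=\sup\{\E_x[\tau_A]: x\in X,\ A\in\cF,\ \pi(A)\ge\alpha\}.
\]
\end{defn}

The result that we reprove is the following.

\begin{thm}[{\cite[Theorem 2.2]{ADS}}]\label{ThmADS}
For each $0<\alpha<\frac12$ there are constants $0<a'_\alpha,a_\alpha<\infty$ with the following property. If $P$ is a reversible kernel on a $\sigma$-compact metric space and $x\mapsto P(x,\cdot)$ is continuous in total variation, then $a'_\alpha t_H(\alpha)\le t_L\le a_\alpha t_H(\alpha)$.
\end{thm}

Our main result contains Theorem \ref{ThmADS}, with $a'_\alpha=\alpha$ and $a_\alpha=300$.

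\begin{thm}\label{ThmMain}
Let $P$ be a reversible kernel on any measurable space, and let $0<\alpha\le\frac12$. Then
\[
\alpha\,t_H(\alpha)\le t_L\le 300\,t_H(\alpha),
\]
where the quantities are allowed to be infinite.
\end{thm}

The content of the theorem lies in the second inequality, which is proved in Section \ref{SecProof}. The first is Lemma \ref{LemLower}.

\subsection{Two Standard Facts}

For bounded $u$, the process $u(X_t)+\sum_{k<t}(u-Pu)(X_k)$ is a martingale. Optional stopping gives Dynkin's formula: for $x\in X$, $A\in\cF$ and $N\in\Nats$,
\begin{equation}\label{EqDynkin}
u(x)-\E_x[u(X_{\tau_A\wedge N})]=\E_x\Big[\sum_{k<\tau_A\wedge N}(u-Pu)(X_k)\Big].
\end{equation}

A reversible kernel $P$ is a self-adjoint contraction on $L^2(\pi)$, so the spectrum of $Q$ lies in $[0,1]$. By the spectral theorem, the norm of $Q^r(I-Q)$ is at most $\max_{0\le\lambda\le1}\lambda^r(1-\lambda)$. For $0\le \lambda\le 1$ we have
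\[
(r+1)\lambda^r(1-\lambda)\le(1+\lambda+\dots+\lambda^r)(1-\lambda)\le1 .
\]
The $L^1(\pi)$ norm is at most the $L^2(\pi)$ norm, so for all $r\in\Nats$ and $|f|\le1$,
\begin{equation}\label{EqSpectral}
\pi\big(|Q^{r+1}f-Q^rf|\big)\le\frac1{r+1}.
\end{equation}

\section{Bounding Mixing Times by Hitting Times}\label{SecProof}

Write $T=t_H(\frac12)$. Since $T\le t_H(\alpha)$ for $\alpha\le\frac12$, it is enough to show that $t_L\le300\,T$, and we may assume that $T<\infty$.

\begin{lemma}\label{LemMedian}
If $u$ is bounded and $|u-Pu|\le\epsilon$ everywhere, then $u\le\pi(u)+2\epsilon T$ everywhere.
\end{lemma}

\begin{proof}
Let $m$ be a median of $u$ under $\pi$, so that $A=\{u\le m\}$ and $\{u\ge m\}$ both have measure at least $\frac12$. For every $x$ we have $\E_x[\tau_A]\le T$, so \eqref{EqDynkin} gives
\[
u(x)\le\E_x[u(X_{\tau_A\wedge N})]+\epsilon T .
\]
As $\tau_A$ is almost surely finite, letting $N\to\infty$ gives $u\le m+\epsilon T$. The same argument for $-u$ gives $u\ge m-\epsilon T$, and hence $m\le\pi(u)+\epsilon T$.
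\end{proof}

\begin{thm}\label{ThmWindow}
If $P$ is reversible, then for all integers $n\ge0$ and $s\ge1$,
\[
d_L(n+s)\le\frac{4T}{s}+\frac{s}{n+1}.
\]
\end{thm}

\begin{proof}
Fix $A\in\cF$, and set
\[
f=\ind_A,\qquad F=\max_{n\le r\le n+s}Q^rf,\qquad u=\frac1s\sum_{k=0}^{s-1}Q^kF .
\]
For $0\le k<s$ we have $Q^{n+s}f=Q^k(Q^{n+s-k}f)\le Q^kF$. Averaging over $k$ gives $Q^{n+s}f\le u$. Next, $0\le F\le1$, and so
\[
|u-Pu|=2\,|u-Qu|=\frac2s\,|F-Q^sF|\le\frac2s .
\]
By stationarity $\pi(u)=\pi(F)$, so Lemma \ref{LemMedian} shows that, at every point of $X$,
\begin{equation}\label{EqPointwise}
Q^{n+s}f\le u\le\pi(F)+\frac{4T}{s}.
\end{equation}
Finally, $F\le Q^nf+\sum_{r=n}^{n+s-1}|Q^{r+1}f-Q^rf|$. Integrating and applying \eqref{EqSpectral},
\begin{equation}\label{EqMean}
\pi(F)\le\pi(A)+\frac{s}{n+1}.
\end{equation}
Together, \eqref{EqPointwise} and \eqref{EqMean} give $Q^{n+s}(x,A)-\pi(A)\le 4T/s+s/(n+1)$ for all $x$ and $A$. Replacing $A$ by its complement bounds the opposite difference.
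\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{ThmMain}]
If $T\ge1$, take $s=\lceil32T\rceil\le33T$ and $n=8s$. Theorem \ref{ThmWindow} gives $d_L(9s)\le\frac18+\frac18$, so $t_L\le9s\le300\,T$.

If $T<1$, then the only set of measure at least $\frac12$ is $X$, because $\tau_A\ge1$ from any point outside $A$. For any set, either it or its complement has measure at least $\frac12$. Thus $\cF=\{\emptyset,X\}$ and $t_L=0$.
\end{proof}

\section{Statistical Applications and Extensions}\label{SecApps}

Nothing in this section is needed for Theorem \ref{ThmMain}.

\subsection{Metropolis--Hastings Chains and Gibbs Samplers}

These chains usually fail the continuity hypothesis of Theorem \ref{ThmADS}: a Metropolis--Hastings chain can reject a move, and a Gibbs sampler changes only one coordinate at a time. They are therefore treated through auxiliary chains in \cite[Section 7]{ADS}, and by a further nonstandard argument in \cite{ADSGibbs}.

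Theorem \ref{ThmMain} asks only for reversibility. A Metropolis--Hastings kernel is reversible by construction. A random-scan Gibbs kernel is reversible because it acts on $L^2(\pi)$ as an average of conditional expectations. Both therefore satisfy $\alpha\,t_H(\alpha)\le t_L\le300\,t_H(\alpha)$, with no regularity assumption on the target or the proposal.

\subsection{Averaged Chains}

Peres and Sousi \cite{PS} showed that, for finite reversible chains, laziness can be replaced by averaging over two consecutive times. Our proof gives this on any space. Define $d_{\ave}(t)$ and $t_{\ave}$ in the same way as $d_L(t)$ and $t_L$, with $\frac12(P^t+P^{t+1})=P^tQ$ in place of $Q^t$.

\begin{thm}
Every reversible kernel satisfies $\frac14\,t_H(\frac12)-1\le t_{\ave}\le153\,t_H(\frac12)$.
\end{thm}

\begin{proof}
Let $T=t_H(\frac12)$. For the upper bound we may assume as before that $1\le T<\infty$. Repeat the proof of Theorem \ref{ThmWindow} with
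\[
f=Q\ind_A,\qquad F=\max_{n\le r\le n+s}P^rf,\qquad u=\frac1s\sum_{k=0}^{s-1}P^kF .
\]
Now $|u-Pu|\le1/s$. Also $P^{r+1}f-P^rf=\frac12P^r(P^2-I)\ind_A$, and for $|\lambda|\le1$,
\[
\tfrac12|\lambda|^r(1-\lambda^2)\le|\lambda|^r(1-|\lambda|)\le\frac1{r+1}.
\]
Thus \eqref{EqMean} still holds, and $d_{\ave}(n+s)\le2T/s+s/(n+1)$. Take $s=\lceil16T\rceil\le17T$ and $n=8s$.

For the lower bound, suppose that $t_{\ave}<\infty$ and $\pi(A)\ge\frac12$. From any starting point, the chain visits $A$ by time $t_{\ave}+1$ with probability at least $\frac14$. The Markov property then gives $\E_x[\tau_A]\le4(t_{\ave}+1)$.
\end{proof}

\begin{rem}
Lemma \ref{LemMedian} does not use reversibility. Applied to $u=\frac1s\sum_{k<s}P^k\ind_A$, it shows that for any kernel with stationary measure $\pi$, the Ces\`aro average $\frac1s\sum_{k<s}P^k(x,\cdot)$ is within $2t_H(\frac12)/s$ of $\pi$ in total variation. For finite chains, the resulting bound on the Ces\`aro mixing time is known up to a constant factor from \cite{PS,Oli,GKOP}.
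\end{rem}

\appendix

\section{The Elementary Lower Bound}\label{AppLower}

The following lemma completes the proof of Theorem \ref{ThmMain}. It does not use reversibility.

\begin{lemma}\label{LemLower}
For every $0<\alpha<1$ we have $\alpha\,t_H(\alpha)\le t_L$.
\end{lemma}

\begin{proof}
We may assume that $\ell=t_L$ is finite. Fix $A$ with $\pi(A)\ge\alpha$, and write $\osc h=\sup h-\inf h$ for bounded $h$. Any two of the measures $Q^\ell(x,\cdot)$ are within $\frac12$ of each other in total variation, so
\[
\osc(Q^\ell h)\le\tfrac12\osc h,\qquad\text{while}\qquad\osc(Qh)\le\osc h .
\]
If $\ell=0$, this forces $\ind_A$ to be constant, so $A=X$ and $\tau_A=0$.

Suppose that $\ell\ge1$, and let $h_k=\pi(A)-Q^k\ind_A$. Since $\pi(h_k)=0$, we have $|h_k|\le\osc h_k\le2^{-\lfloor k/\ell\rfloor}$. Hence $u=\sum_{k\ge0}h_k$ converges uniformly and $\osc u\le2\ell$. Since $Qh_k=h_{k+1}$, we have $u-Pu=2(u-Qu)=2h_0$, which equals $2\pi(A)$ outside $A$. Therefore \eqref{EqDynkin} gives, for all $x$ and $N$,
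\[
2\pi(A)\,\E_x[\tau_A\wedge N]\le\osc u\le2\ell .
\]
Letting $N\to\infty$ yields $\alpha\,\E_x[\tau_A]\le t_L$.
\end{proof}

\end{document}
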